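# Variable survival exponents in compact directed percolation: two movable reflectors

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the survival exponent of compact directed percolation when both fronts of the active region are opposed by movable partial reflectors. For a class of reflection rules that includes hard and soft reflectors, we prove that $t^{\delta}S(t)$ tends to a positive constant, where $S(t)$ is the survival probability. The exponent depends on the rule through a single number $\theta$. For reflection probability $r$, $\theta=1/(1-r)$ in the hard case and $\theta=1+r$ in the soft case. We show that $2\delta+1/2$ is the lowest eigenvalue of an explicit matrix built from the roots of $\cos\beta\cosh\beta=-1$. It follows that $\delta=1/2+2r/\pi+O(r^2)$, which disproves the conjecture $\delta=1/2+2r/3$ for soft reflectors. We also obtain the strong-reflection asymptotics, and elementary bounds that fix $\delta$ to within $0.0016$ for every $\theta\ge1$. For soft reflectors with $r=1$ they give $1.1595<\delta<1.1598$, accounting for the numerically observed value $1.160$.

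## I. Introduction

Activity that spreads through a medium often changes it, so that a first invasion and a later one occur with different probabilities. Such a memory can make critical exponents depend continuously on the parameters. This has been reported for the pair contact process [1], and it motivated the study of directed percolation with a modified first-infection probability [2].

The effect is most easily isolated in compact directed percolation (CDP) [3], where the active region is an interval whose ends perform random walks. Memory enters through partial reflectors at the edges of the territory explored so far. Dickman, Araujo and ben-Avraham [4] solved the hard-reflector problem with one end of the interval pinned. They listed an analytic account of the exponents of CDP itself, with both ends free, as an open problem.

Here we solve that problem. We establish the power law for the lattice process, derive an exact equation for its exponent, and evaluate the solution with controlled errors.

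Section II describes earlier work. Section III defines the model and expresses its continuum version in an explicit basis. The power law is proved in Sec. IV, the exponent is evaluated in Sec. V, and Sec. VI gives concluding remarks.

## II. Survival exponents with one and two reflectors

Consider first one walker between an absorbing origin and a reflector that turns it back with probability $r$. A *soft* reflector advances at every encounter and gives $\delta=(1+r)/2$ [5]. A *hard* reflector advances only with the walker and gives $\delta=1/[2(1-r)]$ [4].

These walks are relatives of the once-reinforced walk and of Brownian motion perturbed at its extrema [6]. Survival exponents are now known for broad classes of single self-interacting walkers [7]. Pineau, Brémont, Bénichou and Voituriez [8] recently obtained them for several walkers sharing a trail. In all these problems the absorbing target is fixed.

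In CDP the walkers absorb each other. Dickman and ben-Avraham [9] represented the soft-reflector problem as a Markov chain in a growing triangle and iterated its distribution numerically. They found that $\delta$ rises from $1/2$ to about $1.160$. They conjectured $\delta=1/2+2r/3$, while noting small deviations from this formula. To our knowledge, neither the value of the exponent nor its existence has been established for any $r>0$.

The difficulty is that when one walker sets a record, the other may be anywhere in the explored interval. Survival from one width to the next is therefore described by an operator, whereas a number suffices for one front.

We use the logarithm of the explored width as the time variable and find this operator by separation of variables in the triangle. The link between boundary local time and Steklov (Dirichlet-to-Neumann) spectra is well known; see [10]. The separated solutions are Steklov eigenfunctions of the square [11]. The appearance of vibrating-beam modes in such problems goes back to Kirchhoff's work on sloshing [12]. To return to the lattice we follow an approximately harmonic function across scales, in the spirit of Denisov and Wachtel [13].

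## III. Model

Two walkers $X^-<X^+$ on the integers lie between reflectors $R^-<X^-$ and $R^+>X^+$. At each time step both hop by $\pm1$, independently and without bias. When a walker hops onto its reflector, the reflector moves outward by $K$ sites and the walker is placed $J$ sites behind it.

The pairs $(J,K)$ at different collisions are independent copies of a bounded integer pair with $1\le J\le K+1$. We assume $\mathbb EK>0$ and

$$\theta\equiv \mathbb EJ/\mathbb EK\ \ge 1. \tag{1}$$

For the hard reflector, $J=1$, and $K$ is $0$ with probability $r$ and $1$ otherwise, so $\theta=1/(1-r)$. For the soft reflector, $K=1$, and $J$ is $2$ with probability $r$ and $1$ otherwise, so $\theta=1+r$. Both one-front results quoted above read $\delta=\theta/2$.

As in [9], the process is Markovian in the variables

$$a=X^--R^--1,\qquad b=R^+-X^+-1,\qquad L=R^+-R^--2. \tag{2}$$

The active length is $g=L-a-b$, and $x=g/L$ is the active fraction. Fix any initial state with $g>0$. Let $\tau$ be the first time that $g\le0$, and put $S(t)=\mathbb P(\tau>t)$. Let $T_n$ be the first time that $L\ge n$. The variables (2) may be allowed to evolve after $\tau$.

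The continuum version is built from two independent standard Brownian motions:

$$a_t=a_0+B^a_t+\ell^a_t,\quad \ell^a_t=\max_{u\le t}(-a_0-B^a_u)^+,\quad L_t=L_0+\frac{\ell^a_t+\ell^b_t}{\theta}, \tag{3}$$

with $b_t$ defined like $a_t$. Hence

$$g_t=g_0-B^a_t-B^b_t-(1-1/\theta)(\ell^a_t+\ell^b_t). \tag{4}$$

Whenever $L$ increases, $a$ or $b$ vanishes. Up to scaling and exchange of the walkers, the state is then specified by $x$. Starting (3) from $(a,b,L)=(1-x,0,1)$, we therefore obtain a semigroup

$$P_s\psi(x)=\mathbb E_x\big[\psi(x_{T_{e^s}});\,T_{e^s}<\tau\big]. \tag{5}$$

To find its generator we use the self-adjoint clamped-free beam problem

$$\phi''''=\beta^4\phi,\qquad \phi(0)=\phi'(0)=\phi''(1)=\phi'''(1)=0 .$$

Let $\beta_1<\beta_2<\cdots$ be the positive roots of $\cos\beta\cosh\beta=-1$, and put

$$\sigma_k=\beta_k\,\frac{\cosh\beta_k+\cos\beta_k}{\sinh\beta_k+\sin\beta_k}. \tag{6}$$

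The eigenfunctions form an orthogonal basis of $L^2(0,1)$. They are $\phi_k=p_k-q_k$, where

$$p_k(y)=\cosh\beta_ky-\frac{\sigma_k}{\beta_k}\sinh\beta_ky,\qquad q_k(y)=\cos\beta_ky-\frac{\sigma_k}{\beta_k}\sin\beta_ky .$$

We need a symmetry of these functions, and drop the index while deriving it. The free-end conditions say that $q(1)=-p(1)$ and $q'(1)=-p'(1)$. The identities

$$\beta^2p^2-p'^2=\beta^2-\sigma^2,\qquad \beta^2q^2+q'^2=\beta^2+\sigma^2$$

then give $p(1)^2=1$ and $p'(1)=\pm\sigma p(1)$. The minus sign would make $\int_0^1(p'^2+\beta^2p^2)=[pp']_0^1$ vanish, so the plus sign holds and $\sigma>0$. Uniqueness for the second-order equations now yields $p(1-y)=p(1)p(y)$ and $q(1-y)=-p(1)q(y)$.

It follows that the harmonic function

$$U_k(a,b)=p_k(1-a)\,q_k(b)-q_k(1-a)\,p_k(b) \tag{7}$$

is symmetric in $a$ and $b$. It vanishes on the hypotenuse of the triangle $a,b\ge0$, $a+b\le1$. At the point $(1-x,0)$ it equals $\phi_k(x)$, and its outward normal derivative is $\sigma_k\phi_k(x)$.

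Let $\Lambda$ be the self-adjoint operator with $\Lambda\phi_k=\sigma_k\phi_k$, and let $\mathcal H$ be its domain, with norm $\|\Lambda\psi\|$. Unmarked norms and inner products are those of $L^2(0,1)$. Define

$$A=\theta\Lambda-(1-x)\partial_x=\theta\Lambda+D-\tfrac12,\qquad D=\tfrac12-(1-x)\partial_x . \tag{8}$$

Integration by parts shows that $D$ is antisymmetric on functions vanishing at $0$.

For its matrix elements, note that $\chi=(1-x)\phi_k'$ satisfies $\chi''''=\beta_k^4(\chi-4\phi_k)$. Multiplying by $\phi_j$ and integrating by parts four times, we get

$$(\beta_k^4-\beta_j^4)\langle\phi_j,\chi\rangle-4\beta_k^4\langle\phi_j,\phi_k\rangle=-\phi_j''(0)\phi_k''(0)=-4\beta_j^2\beta_k^2 .$$

Thus $\|\phi_k\|=1$, and

$$D_{jk}=\frac{4\beta_j^2\beta_k^2}{\beta_k^4-\beta_j^4}\quad(j\ne k),\qquad D_{kk}=0. \tag{9}$$

Now apply Itô's formula to $U_k(a_t/L_t,b_t/L_t)$. There is no $dt$ term, because $U_k$ is harmonic. On $b=0$ the coefficient of $d\ln L_t$ is

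$$\theta\,\partial_bU_k-(1-x)\,\partial_aU_k=-A\phi_k(x),$$

and by symmetry the same holds on $a=0$. Up to time $\tau\wedge T_{e^s}$ all terms are bounded, so we may take expectations. For every finite linear combination $\psi$ of the $\phi_k$ this gives

$$P_s\psi(x)=\psi(x)-\int_0^sP_vA\psi(x)\,dv. \tag{10}$$

## IV. Asymptotic analysis

We first show that $P_s=e^{-sA}$ and find its behavior at large $s$. We then transfer the result to the lattice, and finally pass from width to time. The letters $c$ and $C$ denote positive constants that may change between occurrences.

The main analytic input is a Rellich identity. Let $\psi$ be a real finite combination of the $\phi_k$, and $U$ the same combination of the $U_k$. With $F=(a-\frac12,b-\frac12)$, the field $|\nabla U|^2F-2(F\cdot\nabla U)\nabla U$ has zero divergence. Its flux through the hypotenuse vanishes, since $F$ is tangent there and $U=0$. The two legs contribute equally, so

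$$\int_0^1\big[\psi'^2-(\Lambda\psi)^2+2(1-2x)\,\psi'\Lambda\psi\big]\,dx=0. \tag{11}$$

For $0\le\epsilon\le1$ put $y=1-x$ and $h=\Lambda\psi-\epsilon y\psi'$. Then (11) becomes

$$\int\big[1-2\epsilon y+(4\epsilon-\epsilon^2)y^2\big]\psi'^2=\int\big[h^2-2(2y-1-\epsilon y)\psi'h\big].$$

The bracket on the left is at least $1-2\epsilon y+3\epsilon^2y^2\ge2/3$, and $|2y-1-\epsilon y|\le1$. Therefore

$$\|\psi'\|\le4\|h\|,\qquad\|\Lambda\psi\|\le5\|h\|. \tag{12}$$

At $\epsilon=0$, this shows that elements of $\mathcal H$ have a square-integrable derivative and vanish at $0$. In particular they are Hölder continuous with exponent $1/2$. Since (12) is uniform in $\epsilon$, the method of continuity shows that $A:\mathcal H\to L^2$ is an isomorphism.

The operator $D$ maps $\mathcal H$ boundedly to $L^2$ and, by antisymmetry, $L^2$ to the dual of $\mathcal H$. By interpolation, $\Lambda^{-1/2}D\Lambda^{-1/2}$ is bounded. The numerical range of $A$ thus lies in a sector, with real part at least $\theta\sigma_1-\frac12>0$. Hence $A$ is m-sectorial and $-A$ generates an analytic semigroup [14]. For $s>0$, $e^{-sA}$ maps $L^2$ boundedly into $\mathcal H$ and depends continuously on $s$ in that operator norm. It is compact on $L^2$ because $\sigma_k\to\infty$.

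To extend (10) to all $\psi\in\mathcal H$, it suffices to prove that for fixed $s$

$$\int_0^sP_v|\chi|(x)\,dv\le C\|\chi\|. \tag{13}$$

The left side is at most $\mathbb E\int|\chi(x_t)|\,(d\ell^a_t+d\ell^b_t)$, integrated up to $\tau\wedge T_{e^s}$. In the $d\ell^b$ term we have $x_t=1-a_t/L_t$, and we condition on the path of $b$.

By the reflection principle, $a_t$ has density at most $Ct^{-1/2}$ on $\{\ell^a_t=0\}$. On the complement, $(a_t,\ell^a_t)$ has density at most $Ct^{-1}e^{-\ell^2/4t}$. So on $\{L_t\le e^s\}$ the ratio $a_t/L_t$ has density at most $Ct^{-1/2}$. By the Schwarz inequality the term is at most

$$C\|\chi\|\ \mathbb E\int_0^\infty t^{-1/4}\,\mathbf 1\{\ell^b_t\le\theta e^s\}\,d\ell^b_t .$$

This expectation is finite because $\mathbb E\ell^b_t\le\sqrt t$. The $d\ell^a$ term is treated alike, which proves (13).

For $\psi$ in the domain of $A^2$, Eq. (10) now shows that $P_ve^{-(s-v)A}\psi(x)$ has zero derivative in $v$. Such $\psi$ are uniformly dense among continuous functions vanishing at $0$. Hence $P_s=e^{-sA}$, and for $s>0$ this operator has a square-integrable kernel.

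The kernel of $P_1$ is positive almost everywhere. Indeed, if $E$ has positive measure and $s$ is small, then $P_s\mathbf 1_E$ is continuous and positive on some interval. From any $x>0$ we can steer the process into that interval at width $e^{1-s}$: bring $a$ to $0$, push the right front almost to that width, raise $a$ to the required value, and push on. Brownian motion stays close to such a path with positive probability.

Jentzsch's theorem [15] states that a compact integral operator with an almost everywhere positive kernel has an algebraically simple positive eigenvalue, larger in modulus than all others. Its left and right eigenfunctions are positive. Thus $A$ has a simple real eigenvalue $\nu>0$ lying below the real parts of all its other eigenvalues.

Denote the right and left eigenfunctions by $f\in\mathcal H$ and $\rho$, normalized by $\langle\rho,1\rangle=\langle\rho,f\rangle=1$. The steering argument gives $f>0$ on $(0,1]$. For $s\ge1$, uniformly in $x$,

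$$e^{\nu s}P_s\psi(x)=f(x)\langle\rho,\psi\rangle+O(e^{-cs}\|\psi\|). \tag{14}$$

We now return to the lattice. Call a state with $g>0$ an *$n$-state* if $n\le L\le n+C_0$ and $\min(a,b)\le C_0$. For a suitable $C_0$ and every $n>L_0$, a surviving process is in an $n$-state at time $T_n$.

On the lattice, $a_t=a_0+W_t+\lambda_t$. Here $W$ is a simple random walk and $\lambda_t$ is the sum of the $J$'s at the left reflector. Since $a\ge0$ always, and $a$ is bounded just after a collision, $\lambda_t$ differs from $\max_{u\le t}(-a_0-W_u)^+$ by a bounded amount. The displacement of the reflector is $\lambda_t/\theta$ plus a sum of centered variables $K-J/\theta$.

By [16], $W$ can be coupled to Brownian motion so that they differ by at most $C\ln N$ up to time $N$, with probability at least $1-1/N$. Take $N=n^{5/2}$. By Hoeffding's inequality, with probability $1-O(1/n)$ there are $O(n^{4/3})$ collisions and the centered sums are $O(n^{0.7})$. The same applies to $b$.

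Start the lattice process in an $n$-state with active fraction $x$, and rescale lengths by $n$ and time by $n^2$. Start (3) from $(1-x,0,1)$ or its mirror image. For large $n$, with probability $1-O(1/n)$, the two sets of variables $a,b,L,g$ then differ by at most $\gamma=n^{-1/4}$ up to rescaled time $\sqrt n$.

Let $n'\ge n$, allowing $n'=\infty$. Stop each process when it dies or its rescaled width reaches $y=n'/n$. Let $\zeta_\mp$ be the first time that the continuum process has $g\le\pm\gamma$ or $L\ge y\mp\gamma$. By (4), $\zeta_+\le\sqrt n$ except with probability $O(n^{-1/4})$. Outside the exceptional events, both stopping times lie in $[\zeta_-,\zeta_+]$.

This interval is short. If $g\le\gamma$ at $\zeta_-$, then (4) and $\theta\ge1$ bound the later increments of $g$ above by those of a Brownian motion. Otherwise one of $a,b$ vanishes at $\zeta_-$, and its local time then grows as a Brownian maximum. In either case $\zeta_+-\zeta_-\le\gamma$ except with probability $O(\gamma^{1/2})$. During a time $\gamma$ the state moves by $O(\gamma^{1/3})$, except with still smaller probability.

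Consequently, with probability $1-O(n^{-1/8})$, the rescaled stopping times and stopped states agree to within $O(n^{-1/12})$. Extend $f$ by zero to $x\le0$ and use its Hölder continuity. Uniformly over $n$-states $z$ and $n'\ge n$, we obtain

$$\mathbb E_z\big[f(x_{T_{n'}});T_{n'}<\tau\big]=(n'/n)^{-\nu}f(x)+O(n^{-\alpha}),\qquad\alpha=\tfrac1{24}. \tag{15}$$

Likewise, for continuous $\psi$ on $[0,1]$, uniformly in $z$ and in $n'/n$ within compact subsets of $(1,\infty)$,

$$\mathbb E_z\big[\psi(x_{T_{n'}});T_{n'}<\tau\big]=P_{\ln(n'/n)}\psi(x)+o(1). \tag{16}$$

This is immediate when $\psi(0)=0$, so only $\psi=1$ remains. The lower bound follows by cutting $\psi$ off near $0$, since $P_s$ maps $L^2$ boundedly into continuous functions. For the upper bound, lattice survival to width $y$ implies continuum survival to width $y-o(1)$ on the coupling event, and $P_s1$ is continuous in $s$, uniformly in $x$.

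Next we iterate over scales. By (14) and (16), if the integer $M$ is large, then $\mathbb P_z(T_{Mn}<\tau)\le M^{-\nu+\alpha/2}$ for all large $n$ and all $n$-states. The Markov property gives

$$\mathbb P_z(T_{n'}<\tau)\le C\,(n'/n)^{-\nu+\alpha/2}. \tag{17}$$

For our fixed initial state define

$$Q_n=n^\nu\,\mathbb P(T_n<\tau),\qquad V_n=n^\nu\,\mathbb E\big[f(x_{T_n});T_n<\tau\big].$$

For $n\le n'\le2n$, Eqs. (15) and (17) give $|V_{n'}-V_n|\le Cn^{-\alpha}Q_n\le Cn^{-\alpha/2}$. Summing over dyadic scales shows that $V_n$ has a finite limit $V$.

The same summation, started from an $n$-state, gives the limit $n^\nu[f(x)+O(n^{-\alpha})]$. This is positive if $x\ge1/2$ and $n$ is large. Such a state is reached with positive probability: if both walkers keep hopping outward, $g$ never decreases, $a$ and $b$ stay bounded, and $L$ grows without bound. Thus $V>0$.

Taking $n=\lfloor n'/M\rfloor$ in (14) and (16), we find

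$$n'^{\,\nu}\,\mathbb E\big[\psi(x_{T_{n'}});T_{n'}<\tau\big]=\langle\rho,\psi\rangle V_n+\big[O(M^{-c})+o(1)\big]Q_n .$$

For $\psi=1$ and large $M$ this gives $Q_{n'}\le V_n+Q_n/2$ for all large $n'$, so $Q_n$ is bounded. Letting $n'\to\infty$ and then $M\to\infty$, we conclude that

$$Q_n\to V,\qquad \mathbb E\big[\psi(x_{T_n})\mid T_n<\tau\big]\to\langle\rho,\psi\rangle. \tag{18}$$

It remains to pass from width to time. Before $\tau\wedge T_n$ we have $a<n$, and the increments of $a$ dominate those of $W$. From any state, therefore, $\tau\wedge T_n$ exceeds $t$ with probability at most $Ce^{-ct/n^2}$.

Put $n_k=\lceil2^{-k}n\rceil$. If $\tau\wedge T_n>t$, then for some $k\ge0$ the process survives to $T_{n_{k+1}}$ and spends more than $2^{-k-1}t$ further steps before $\tau\wedge T_{n_k}$. Since $Q_n$ is bounded, for $t\ge n^2$ we have

$$\mathbb P(\tau\wedge T_n>t)\le Cn^{-\nu}\sum_{k\ge0}2^{k\nu}e^{-c2^kt/n^2}\le Cn^{-\nu}e^{-ct/n^2}. \tag{19}$$

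Let $G(u)$ be the probability that the continuum process survives beyond time $u$ when $L_0=1$ and $x$ has density $\rho$. The paths (3) depend continuously on $x$, and by (4) $g$ takes negative values immediately after $\tau$. So the law of the continuum lifetime is continuous in $x$. The coupling with $n'=\infty$ and (18) then give

$$\mathbb P(\tau-T_n>un^2\mid T_n<\tau)\to G(u)$$

at each continuity point of $G$.

At such points write $H(u)=Vu^{\nu/2}G(u)$. Choosing $n=\lceil\sqrt{t/u}\,\rceil$ gives

$$\liminf_{t\to\infty} t^{\nu/2}S(t)\ge H(u).$$

For $u\ge1$, choosing $n=\lfloor\sqrt{t/(u+\sqrt u)}\rfloor$ and applying (19) at time $\sqrt u\,n^2$ gives

$$\limsup_{t\to\infty} t^{\nu/2}S(t)\le(1+u^{-1/2})^{\nu/2}H(u)+Cu^{\nu/2}e^{-c\sqrt u}.$$

Together these show that $\sup H<\infty$. Letting $u\to\infty$ in the second bound, we see that both limits equal $\sup H$, which is positive. We have proved that, for every rule satisfying (1) and every initial state with $g>0$,

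$$\boxed{\ \lim_{t\to\infty}t^{\delta}S(t)\in(0,\infty),\qquad\delta=\nu/2,\ } \tag{20}$$

where $\nu$ is the lowest eigenvalue of $A$ and depends only on $\theta$.

## V. Values of the exponent

Put $\epsilon=1/\theta$ and $\nu+\frac12=\theta m$, so that $m$ is the lowest eigenvalue of $\Lambda+\epsilon D$. We eliminate all modes but the first by a Schur complement.

On the span of $\phi_2,\phi_3,\dots$, let $\Lambda_m=\Lambda-m$, let $D'$ be the compression of $D$, and let $d$ have components $d_k=D_{1k}$. Table I lists the standard beam roots and the quantities derived from them. Every numerical bound below requires only short sums of its entries and the stated tail estimates.

**Table I.** The first six modes. The last two columns are used in (26).

| $k$ | $\beta_k$ | $\sigma_k$ | $d_k$ | $y_k$ | $\omega_k$ |
|---|---|---|---|---|---|
| 1 | 1.8751041 | 1.3765055 | | 0 | |
| 2 | 4.6940911 | 4.7807784 | 0.654951 | 4 | −1.4772 |
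| 3 | 7.8547574 | 7.8486660 | 0.228696 | 2 | 15.3858 |
| 4 | 10.9955407 | 10.9959097 | 0.116425 | 3/2 | 23.3132 |
| 5 | 14.1371684 | 14.1371479 | 0.070392 | 1 | 28.3592 |
| 6 | 17.2787595 | 17.2787606 | 0.047114 | 1 | 30.4147 |

For $k\ge7$, both $\beta_k$ and $\sigma_k$ are within $10^{-7}$ of $(k-\frac12)\pi$, and $d_k<14.07/\beta_k^2$. Comparison with an integral bounds $\sum_{k\ge7}\beta_k^{-p}$ by $4.48\times10^{-4}$, $1.59\times10^{-5}$ and $6.31\times10^{-7}$ for $p=3,4,5$ respectively. In particular $\|d\|^2<0.51$.

For real $m\le2$ the form of $\Lambda_m+\epsilon D'$ is coercive, and the inverse has norm at most $1/2.78$. The eigenvalue equation reduces to

$$m=\sigma_1+\epsilon^2\Phi(m,\epsilon),\qquad\Phi=\big\langle d,(\Lambda_m+\epsilon D')^{-1}d\big\rangle. \tag{21}$$

Here $0\le\Phi<0.19$ and $|\partial_m\Phi|<0.07$. The right side of (21) is thus a contraction of $(-\infty,2]$, and its unique fixed point is the lowest eigenvalue.

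The same holds for every truncation to $N$ modes. The truncated $\Phi$ converges to the full one, being a Galerkin approximation for a bounded coercive form. The exponent is therefore given exactly by

$$\boxed{\ \delta=\frac\theta2\lim_{N\to\infty}m_N-\frac14,\qquad\det_{j,k\le N}\Big[(\sigma_j-m_N)\,\mathbf 1_{j=k}+\frac{D_{jk}}{\theta}\Big]=0,\ } \tag{22}$$

where $m_N$ is the only real root below $2$, and the entries are those of (6) and (9).

The function $\Phi$ obeys a variational principle. The operator $B=\Lambda_m^{-1/2}D'\Lambda_m^{-1/2}$ is bounded and antisymmetric. With $e=\Lambda_m^{-1/2}d$ we thus have $\Phi=\langle e,(1+\epsilon^2B^{*}B)^{-1}e\rangle$. The Schwarz inequality turns this into

$$\frac1{\Phi(m,\epsilon)}=\min_{\langle d,v\rangle=1}\Big[\langle v,\Lambda_mv\rangle+\epsilon^2\langle D'v,\Lambda_m^{-1}D'v\rangle\Big]. \tag{23}$$

For strong reflection, $\Phi=\Phi(\sigma_1,0)+O(\epsilon^2)$ at the fixed point. Hence

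$$\delta=\frac{\sigma_1\theta}{2}-\frac14+\frac1{2\theta}\sum_{k\ge2}\frac{d_k^2}{\sigma_k-\sigma_1}+O(\theta^{-3}). \tag{24}$$

The sum lies between $0.1360$ and $0.1362$.

For weak reflection we use two explicit harmonic functions. Suppose $U$ is symmetric, harmonic, and zero on the hypotenuse, with at most logarithmic singularities of its gradient at the corners. Green's identity with $U_k$ shows that its boundary value belongs to $\mathcal H$, and that $\Lambda$ acts on it as the outward normal derivative.

The choice $U=1-a-b$ gives $\Lambda x=1$, so $Ax=x+\theta-1$. At $\theta=1$ we thus have $\nu=1$, $m=3/2$ and $f\propto x$. Since $\Lambda$ is $A$-bounded, this simple eigenvalue is analytic in $\theta$ [14], and

$$\nu'(1)=\frac{\langle\rho,\Lambda x\rangle}{\langle\rho,x\rangle}=\frac1{\langle\rho,x\rangle}.$$

To find $\langle\rho,x\rangle$, take

$$U=\operatorname{Im}\,(\xi_+\ln\xi_++\xi_-\ln\xi_-),\qquad\xi_\pm=1\pm(a-b)+i(1-a-b),$$

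and let $w(x)=U(1-x,0)$. At $\theta=1$, $Aw$ is the value of $(a\partial_a-\partial_b)U$ on $b=0$. On that leg the derivative $a\partial_a-\partial_b$ sends $\xi_+$ to $\xi_+$ and $\xi_-$ to $\xi_--2$, while $\arg\xi_-=\pi/4$. Hence

$$Aw=w+2x-\pi/2 .$$

Pairing with $\rho$ gives $\langle\rho,x\rangle=\pi/4$, so that

$$\boxed{\ \delta=\frac12+\frac2\pi(\theta-1)+O\big((\theta-1)^2\big).\ } \tag{25}$$

For hard and soft reflectors alike, the initial slope in $r$ is $2/\pi$. The formula $1/2+2r/3$ therefore cannot be exact.

We now bound $\delta$ for all $\theta\ge1$, writing $\Phi$ for its value at the fixed point. By (23), $\epsilon^2\Phi(3/2,\epsilon)$ increases with $\epsilon$. At $\epsilon=1$ it equals $3/2-\sigma_1$. It follows that $\sigma_1\le m\le3/2$ and $1/\Phi(3/2,1)>8.0975$. Also, by Table I, $\Phi\le\Phi(3/2,0)<0.1411$.

For the upper bound, (21) gives the operator inequalities

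$$\Lambda_m=(1-\epsilon^2)\Lambda_{\sigma_1}+\epsilon^2\Lambda_{\sigma_1+\Phi}\ge(1-\epsilon^2)\Lambda_{\sigma_1}+0.9946\,\epsilon^2\Lambda_{3/2},\qquad\Lambda_m^{-1}\ge0.9637\,\Lambda_{3/2}^{-1}.$$

Inserting these in (23) and minimizing three parts separately, we find

$$\frac1\Phi\ge\frac{1-\epsilon^2}{\Phi(\sigma_1,0)}+\epsilon^2\left[\frac{0.9637}{\Phi(3/2,1)}+\frac{0.0309}{\Phi(3/2,0)}\right]\ge7.34+0.68\,\epsilon^2 .$$

For the lower bound, use the trial vector $v_k=y_k/\beta_k^2$, with $y_k$ from Table I and $y_k=1$ for $k\ge7$. Integration by parts gives $\langle x,\phi_k\rangle=2/\beta_k^2$, so $v$ differs from $x/2$ in only four modes. Using $Dx=\frac32x-\Lambda x$, we obtain

$$(Dv)_j=-\frac{\omega_j}{\beta_j^2},\qquad\omega_j=\sigma_j-\frac32+4\sum_{k\le4,\ k\ne j}\frac{y_k-1}{1-\beta_k^4/\beta_j^4}. \tag{26}$$

For $j\ge7$ the last term lies between $0$ and $14.31$, so $\omega_j^2/(\sigma_j-\frac32)<\beta_j+38$. Table I and the tail estimates give

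$$\langle d,v\rangle=(Dv)_1>0.128483,\qquad\langle v,\Lambda_{\sigma_1}v\rangle<0.121414,$$

$$\|v\|^2>0.03419,\qquad\langle D'v,\Lambda_{3/2}^{-1}D'v\rangle<0.01839 .$$

Since $\Lambda_m=\Lambda_{\sigma_1}-\epsilon^2\Phi$ and $\Lambda_m^{-1}\le\Lambda_{3/2}^{-1}$, Eq. (23) yields

$$1/\Phi\le7.355+\epsilon^2(1.115-2.07\,\Phi).$$

This implies $\Phi>0.118$, and therefore $1/\Phi\le7.355+0.875\,\epsilon^2$.

Finally, $\delta=\sigma_1\theta/2-1/4+\Phi/(2\theta)$. For every $\theta\ge1$ we thus have

$$\boxed{\ \frac{\theta}{14.71\,\theta^2+1.75}\ \le\ \delta-\frac{\sigma_1\theta}2+\frac14\ \le\ \frac{\theta}{14.68\,\theta^2+1.36}.\ } \tag{27}$$

The two sides never differ by more than $0.0016$. Table II compares them with published estimates for soft reflectors.

**Table II.** The bounds (27), rounded outward, and the extrapolated estimates of Ref. [9].

| $r$ | lower bound | upper bound | Ref. [9] | $1/2+2r/3$ |
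|---|---|---|---|---|
| 0.1 | 0.5633 | 0.5647 | 0.5642 | 0.5667 |
| 0.3 | 0.6935 | 0.6945 | 0.6940 | 0.7000 |
| 0.5 | 0.8254 | 0.8260 | 0.8259 | 0.8333 |
| 0.7 | 0.9584 | 0.9589 | 0.9591 | 0.9667 |
| 1 | 1.1595 | 1.1598 | 1.1595 | 1.1667 |

The estimates of [9] for $0.6\le r\le0.9$ exceed our upper bound by less than $3\times10^{-4}$. That paper reports differences of up to $5\times10^{-4}$ between its two versions of the dynamics.

Hard reflectors with $r=1/2$ have the same exponent as soft reflectors with $r=1$. At $r=0.85$, where one hard front gives $\delta=10/3$ [4], two give $4.3485<\delta<4.3486$. By (20), the mean lifetime is finite exactly when $\delta>1$. For hard reflectors, (27) shows that it is infinite for $r\le0.432$ and finite for $r\ge0.433$.

## VI. Discussion

We have extended the solution of the movable-reflector problem from one front to two. The survival probability follows a pure power law, with no logarithmic or oscillating factor, and its exponent is given by (22).

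The result also covers the variant of [9] in which one randomly chosen walker moves at each step. There the sum and difference of the two driving walks are independent simple random walks. The coupling of Sec. IV therefore holds with time halved, and the exponent is unchanged.

The analysis explains why the numerical data looked almost linear. The slope of $\delta$ against $\theta$ is $2/\pi\simeq0.637$ for weak reflection and $\sigma_1/2\simeq0.688$ for strong reflection, and $2/3$ lies between these values. At $\theta=2$ the lowest mode contributes $\sigma_1-1/4\simeq1.1265$. Coupling to the higher modes supplies the remaining $0.033$.

Several questions remain. We have no expression for $\delta$ in terms of standard special functions, and we have not evaluated the amplitude or the corrections to scaling. Our argument uses $\theta\ge1$, so a medium that favors first invasion needs separate treatment. Fronts with unequal diffusion constants would interpolate between the present model and that of [4]. They lead to a right triangle with unequal legs, for which the modes (7) are no longer available.
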